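# Exact Isolation of the Singlet-Pairing Process in an Ultracold Spinor Mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two spin-1 atoms of different species can undergo the singlet-pairing process ${\rm A}_{-1}+{\rm B}_{+1}\rightleftharpoons{\rm A}_{+1}+{\rm B}_{-1}$. A laser-induced synthetic magnetic field can make this process resonant. However, the same two states are also coupled indirectly through ${\rm A}_0+{\rm B}_0$, and in the existing proposal for a $^{87}$Rb-$^{23}$Na pair this coupling is 4.3 times the direct one. We show that in an isotropic harmonic trap the indirect coupling vanishes, to all orders in the scattering lengths, at a discrete set of quadratic Zeeman shifts, which we find in closed form. There the Rb-Na pair follows a pure singlet-pairing oscillation with infidelity below $2.1\times10^{-5}$ at all times, within the zero-range model. We also show that the synthetic field is not needed. For $^7$Li-$^{87}$Rb and $^7$Li-$^{23}$Na the process is resonant at static fields of 10.0 G and 16.1 G. For Rb-Na, a zero-mean oscillating field enforces the resonance by symmetry and preserves the cancellation. A perturbative form of the cancellation holds in general traps.

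## I. Introduction

Spin-changing collisions drive the coherent dynamics of spinor gases [1], and pairs of atoms in lattice sites allow their strengths to be measured accurately [2]. Heteronuclear spin dynamics has been observed in $^{87}$Rb-$^{23}$Na [3,4], $^7$Li-$^{23}$Na [5] and $^7$Li-$^{87}$Rb [6] mixtures. For two different spin-1 atoms the interaction contains a spin-exchange term $\beta$ and a singlet-pairing term $\gamma$. Only $\gamma$ directly drives ${\rm A}_{-1}+{\rm B}_{+1}\rightleftharpoons{\rm A}_{+1}+{\rm B}_{-1}$, and Xu, Wang and You suggested using this process to determine it [7]. For Rb-Na its amplitude is less than 1% of the other spin-changing amplitudes.

Jie, Yu, Wang and Zhang [8] proposed making this process resonant, and all others off resonant, by combining a real magnetic field with a species-dependent synthetic magnetic field (SMF). Their scheme leaves two problems open. First, the oscillation of a trapped Rb-Na pair is dominated by virtual transitions through ${\rm A}_0+{\rm B}_0$, which are 4.3 times stronger than singlet pairing. A 1% error in $\beta$ then gives an error of nearly 9% in the inferred $\gamma$. Second, the resonance requires a kHz light shift that is stable at the Hz level.

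In this work we address both problems. We do not freeze the atomic motion, as was done in Ref. [8], but use it. Virtual transitions to the motional ground state of ${\rm A}_0+{\rm B}_0$ can cancel those to its excited states. We prove that the cancellation is exact when the energy of this channel equals a level of the trap at infinite scattering length. We call this a *tune-out* point, by analogy with the zeros of an atomic polarizability [9]. We then give two ways of reaching the resonance with real magnetic fields alone.

Several ingredients are known. We use the trapped-pair solution of Busch *et al.* [10]. Resonances between Zeeman and motional energies have been studied for fermions [11] and recently for two spin-1 bosons in a box [12]; they are the poles of the function whose zeros we need. A confinement-dependent sign change of a spin-exchange coupling was discussed for ytterbium [13]. Finite-field resonances [3] and periodic driving [14] have been used or proposed for ordinary heteronuclear spin exchange. To our knowledge, the exact decoupling, its error bound, and the SMF-free schemes for isolating singlet pairing are new.

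Section II defines the model, and Sec. III derives the resonance and tune-out conditions. Section IV treats the dynamics of two atoms in static and oscillating fields. Section V covers general traps and larger atom numbers, and Sec. VI discusses the results. The appendices contain two longer derivations. All numbers are evaluated from the formulas given, without simulation.

## II. Spin-changing scattering processes and contact condition

Consider atoms A and B, both with $F=1$, with reduced mass $\mu$ and relative position $\mathbf r$. Their $s$-wave interaction is described by the scattering-length matrix

$$\hat a=\alpha+\beta\,\hat{\mathbf F}_{\rm A}\cdot\hat{\mathbf F}_{\rm B}+\gamma\hat{\mathcal P}_0 ,\tag{1}$$

where $\hat{\mathcal P}_0$ projects on the singlet. We express $\alpha,\beta,\gamma$ as lengths; the coupling constants follow on multiplying by $u=2\pi\hbar^2/\mu$. For Rb-Na the calculated values are $(\alpha,\beta,\gamma)=(78.9,-2.5,0.06)a_B$ [3,8], with $a_B$ the Bohr radius.

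The total magnetization is conserved. The states $|m_{\rm A},m_{\rm B}\rangle$ in which it vanishes are

$$|1\rangle=|-1,+1\rangle,\qquad |0\rangle=|0,0\rangle,\qquad |2\rangle=|+1,-1\rangle ,$$

and the singlet is $(|1\rangle-|0\rangle+|2\rangle)/\sqrt3$. In this order of the basis,

$$\hat a=\begin{pmatrix}a_d&a_m&a_s\\ a_m&a_z&a_m\\ a_s&a_m&a_d\end{pmatrix},\qquad
\begin{aligned}a_s&=\gamma/3, & a_m&=\beta-\gamma/3,\\ a_d&=\alpha-\beta+\gamma/3, & a_z&=\alpha+\gamma/3 .\end{aligned}\tag{2}$$

Singlet pairing is governed by $a_s=0.02a_B$, and spin mixing by $a_m=-2.52a_B$. We take the Zeeman energies of the three channels to be

$$\varepsilon_1=\Delta/2,\qquad \varepsilon_2=-\Delta/2,\qquad \varepsilon_0=-\delta .\tag{3}$$

Here $\Delta$ is the singlet-pairing detuning, and $\delta$ is the sum of the two quadratic Zeeman shifts.

The zero-range interaction is imposed through the Bethe-Peierls condition on the three-component wave function:

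$$\Psi(\mathbf r)=R-\frac{\xi}{r}+o(1)\quad(r\to0),\qquad \xi=\hat aR .\tag{4}$$

Up to Sec. IV we assume, as in Ref. [8], an isotropic harmonic trap with the same frequency $\omega$ for both atoms. The center of mass then separates, and we consider $s$-wave relative motion. With $\ell=\sqrt{\hbar/\mu\omega}$, the decaying solution at energy $E=e\hbar\omega$ behaves as $\varphi_E(r)=w(E)-1/r+O(r)$, where [10]

$$w(E)=\frac2\ell\,\frac{\Gamma(\frac34-\frac e2)}{\Gamma(\frac14-\frac e2)}
=\frac2\ell\,\frac{\Gamma(\frac34+\frac e2)}{\Gamma(\frac14+\frac e2)}\tan\!\Big[\pi\Big(\frac14-\frac e2\Big)\Big].\tag{5}$$

The second form follows from the reflection formula. The zeros of $w$, and its slopes there, are

$$E_k^*=\big(2k+\tfrac12\big)\hbar\omega,\qquad w'(E^*_k)=-\frac{\pi\,\Gamma(k+1)}{\Gamma(k+\frac12)\,\ell\hbar\omega},\qquad k=0,1,\dots\tag{6}$$

A single channel with scattering length $a$ has levels given by $a\,w(E)=1$. We write $\mathcal E(a)$ for the level that tends to $3\hbar\omega/2$ as $a\to0$. Its derivative is $\mathcal E'(a)=-1/[a^2w'(\mathcal E)]\simeq2\hbar\omega/(\sqrt\pi\ell)$.

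We also need Green's identity. For single-channel solutions $\psi,\tilde\psi$ at energies $E,\tilde E$, integration by parts outside a small sphere gives

$$(E-\tilde E)\langle\tilde\psi|\psi\rangle=u\,(\tilde R^*\xi-\tilde\xi^*R).\tag{7}$$

In particular,

$$\langle\varphi_{\tilde E}|\varphi_E\rangle=-u\,\frac{w(E)-w(\tilde E)}{E-\tilde E},\qquad \|\varphi_E\|^2=-u\,w'(E).\tag{8}$$

## III. Control of the singlet-pairing process via the real magnetic field and the trap

Isolating the process requires both $\Delta=0$ and the absence of any coupling through $|0\rangle$. We treat these conditions in turn.

### A. Resonance in a static magnetic field

Reference [8] found that, without an SMF, $\Delta$ vanishes only at $B=0$, where all other processes are resonant too. That argument keeps the Zeeman energy to second order in $B$. We use the full Breit-Rabi formula [15] for nuclear spin $3/2$:

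$$E_m=-\frac W8+g_I\mu_BmB-\frac W2\sqrt{1+mx+x^2},\qquad x=\frac{\kappa B}{W},\qquad \kappa=(g_J-g_I)\mu_B ,\tag{9}$$

where $W$ is the hyperfine splitting and $g_I<0$. Then $\Delta=D_{\rm A}-D_{\rm B}$, with

$$D=E_{-1}-E_{+1}=2|g_I|\mu_BB+\frac{\kappa B}{\sqrt{1+x+x^2}+\sqrt{1-x+x^2}}=2pB-sB^3+O(B^5).\tag{10}$$

The coefficients are $p=(g_J-5g_I)\mu_B/4$ and $s=3\kappa^3/16W^2$. Also $\delta\simeq(q_{\rm A}+q_{\rm B})B^2$, with $q=\kappa^2/16W$. The constants of Ref. [16] give:

| | $W/h$ (MHz) | $g_J$ | $10^3g_I$ | $p/h$ (Hz/G) | $q/h$ (Hz/G²) | $s/h$ (Hz/G³) |
|---|---|---|---|---|---|---|
| $^7$Li | 803.504 | 2.002301 | −1.182213 | 702685.7 | 611.6 | 6.404 |
| $^{23}$Na | 1771.626 | 2.002296 | −0.804611 | 702023.3 | 277.3 | 1.316 |
| $^{87}$Rb | 6834.683 | 2.002331 | −0.995141 | 702368.9 | 71.9 | 0.088 |

For Rb-Na the conclusion of Ref. [8] holds at every field. The square of the denominator in Eq. (10) is $2(1+x^2)+2\sqrt{1+x^2+x^4}$, which increases with $x$. Rubidium has the larger $|g_I|$, the larger $\kappa$ and the smaller $x$. Hence $D_{\rm Rb}>D_{\rm Na}$ for all $B>0$.

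Lithium, however, has both the largest $p$ and the largest $s$. Thus $\Delta$ changes sign at

$$B_*\simeq\sqrt{\frac{2(p_{\rm A}-p_{\rm B})}{s_{\rm A}-s_{\rm B}}}=\begin{cases}10.0\ {\rm G}&(\text{Li-Rb}),\\ 16.1\ {\rm G}&(\text{Li-Na}).\end{cases}\tag{11}$$

The omitted fifth-order term is $5x^2/16\approx10^{-3}$ or less of the cubic one. At these fields $\delta/h\approx68.5$ kHz and $231$ kHz, respectively. The other spin-changing processes are detuned by $\delta$, $2q_{\rm A,B}B_*^2$ or $(q_{\rm A}-q_{\rm B})B_*^2$, all above $h\times14$ kHz. For these two mixtures a static field therefore selects the singlet-pairing process by itself.

### B. Our proposal: tune-out of the indirect coupling

A stationary state has the form $\Psi=\sum_c\xi_c\varphi_{E-\varepsilon_c}|c\rangle$, so that $R_c=w(E-\varepsilon_c)\xi_c$. The middle row of Eq. (4) gives

$$R_0=a_m f(E+\delta)\,(R_1+R_2),\qquad f=\frac{w}{1-a_zw}.\tag{12}$$

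Inserting this in the other two rows leaves an exact two-channel problem, whose off-diagonal scattering length is

$$a_{\rm ex}(E)=a_s+a_m^2f(E+\delta).\tag{13}$$

The second term is the indirect coupling. Keeping only the pole of $f$ at $\mathcal E(a_z)$ gives the frozen-motion coupling of Ref. [8], which falls as $1/\delta$. (For $\delta>0$ we find it to have the sign opposite to that quoted there; only its magnitude is used below.) The full function does not decay: by Eq. (5), it runs through an infinite sequence of poles and zeros. A large detuning therefore does not remove the indirect coupling, but a zero of $w$ does.

Let $\Delta=0$, and define

$$|\pm\rangle=\frac{|1\rangle\pm|2\rangle}{\sqrt2},\qquad a_\pm=a_d\pm a_s,\qquad E_\pm=\mathcal E(a_\pm).$$

We assume $a_m\ne0$ and $a_\pm\neq0$. The antisymmetric channel is uncoupled, so $\varphi_{E_-}|-\rangle$ is an eigenstate for every $\delta$. The symmetric sector obeys

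$$\xi_+=a_+R_++\sqrt2\,a_mR_0,\qquad \xi_0=\sqrt2\,a_mR_++a_zR_0 .\tag{14}$$

If there were no spin mixing, it would have the level $E_+$. Our central result is the following.

**Tune-out condition.** *The energy $E_+$ is an exact level of the symmetric sector if and only if*

$$\delta=\delta_k\equiv\big(2k+\tfrac12\big)\hbar\omega-\mathcal E(a_+),\qquad k=0,1,\dots\tag{15}$$

*The eigenstate is then*

$$\Psi_+\propto\varphi_{E_+}|+\rangle+\sqrt2\,\frac{a_m}{a_+}\,\varphi_{E_k^*}|0\rangle .\tag{16}$$

*Proof.* At $E=E_+$ we have $\xi_+=a_+R_+$, so the first of Eqs. (14) requires $R_0=0$. If $w(E_++\delta)$ is nonzero or infinite, $R_0=0$ forces $\xi_0=0$. The second equation then gives $R_+=0$, and the state vanishes. If instead $w(E_++\delta)=0$, then $R_0=0$ holds for any $\xi_0$. Both equations are solved by $\xi_+=1$ and $\xi_0=\sqrt2a_m/a_+$. By Eq. (6), this case is Eq. (15). ∎

At a tune-out point the wave function in channel $|0\rangle$ has no regular part at contact, so it does not act back on the other channels. The two levels are split by $2g$, where

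$$g=\tfrac12\big[\mathcal E(a_d+\gamma/3)-\mathcal E(a_d-\gamma/3)\big].\tag{17}$$

This is independent of $a_m$ and $a_z$, and it vanishes if and only if $\gamma=0$. For $k\ge1$ the shift $\delta_k\approx(2k-1)\hbar\omega$ is positive, so the ordinary quadratic Zeeman effect supplies it.

## IV. Spin oscillation of two trapped atoms

### A. Static fields

Let $\Delta=0$ and $\delta=\delta_k$, and let $\chi_\pm=\varphi_{E_\pm}/\|\varphi_{E_\pm}\|$. We prepare the pair in $\chi_-|1\rangle$, that is, in the interacting motional ground state with spins $|-1,+1\rangle$. Pure singlet pairing would produce

$$\Psi_{\rm id}(t)=e^{-i(E_++E_-)t/2\hbar}\,\chi_-\big[\cos(gt/\hbar)|1\rangle-i\sin(gt/\hbar)|2\rangle\big].\tag{18}$$

**Error bound.** *For all $t$, the exact state $\Psi(t)$ and its spin populations $P_c(t)$ satisfy*

$$|\langle\Psi_{\rm id}(t)|\Psi(t)\rangle|^2\ge1-2\epsilon,\qquad |P_2(t)-\sin^2(gt/\hbar)|\le2\epsilon,\qquad P_0(t)\le2\epsilon,\tag{19}$$

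*where*

$$1-\epsilon=\frac{a_s^2\,\mathcal E'(a_+)\,\mathcal E'(a_-)}{g^2\,(1+\eta)},\qquad \eta=2a_m^2\,\mathcal E'(a_+)\,|w'(E_k^*)| .\tag{20}$$

*Proof.* By Eq. (8), $\|\varphi_{E_\pm}\|^2=u/[a_\pm^2\mathcal E'(a_\pm)]$ and $\langle\varphi_{E_+}|\varphi_{E_-}\rangle=ua_s/(a_+a_-g)$. Therefore $|\langle\chi_+|\chi_-\rangle|^2=a_s^2\mathcal E'(a_+)\mathcal E'(a_-)/g^2$. The same equation shows that $\eta$ is the ratio of the squared norms of the second and first terms in Eq. (16). Thus $1-\epsilon$ is the weight of the eigenstate $\Psi_+$ in $\chi_-|+\rangle$. The survival amplitude of $\chi_-|+\rangle$ is consequently

$$S(t)=(1-\epsilon)e^{-iE_+t/\hbar}+\epsilon z(t),\qquad |z(t)|\le1,$$

so that $|S-e^{-iE_+t/\hbar}|\le2\epsilon$.

The initial state is $(\chi_-|+\rangle+\chi_-|-\rangle)/\sqrt2$, and its second part is an eigenstate. Hence $\langle\Psi_{\rm id}|\Psi\rangle=(1+e^{iE_+t/\hbar}S)/2$, which lies within $\epsilon$ of 1. This gives the first inequality. The third follows because $\Psi_{\rm id}$ has no $|0\rangle$ component.

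The amplitudes of $\chi_-|1\rangle$ and $\chi_-|2\rangle$ are $(S\pm e^{-iE_-t/\hbar})/2$, each within $\epsilon$ of its ideal value. So $P_1\ge\cos^2(gt/\hbar)-2\epsilon$ and $P_2\ge\sin^2(gt/\hbar)-2\epsilon$. Together with $P_1+P_2\le1$, this gives the second inequality. ∎

Since $1-|\langle\chi_+|\chi_-\rangle|^2=O(a_s^2/\ell^2)$, for $k=1$ and $|a_s|\ll|a_m|$ we have $\epsilon\simeq8a_m^2/\ell^2$.

As an example we take the Rb-Na pair of Ref. [8], with $\omega=2\pi\times40$ kHz. Then $\ell=2228a_B$, $\mathcal E(a_d)=1.5417\hbar\omega$ and $\mathcal E'(a_d)=h\times20.7\ {\rm Hz}/a_B$. The first positive tune-out point is $\delta_1=h\times38.3$ kHz, or $B=10.5$ G, where

$$g=h\times0.414\ {\rm Hz},\qquad 2\epsilon<2.1\times10^{-5}.\tag{21}$$

The Bell state $(|1\rangle-i|2\rangle)/\sqrt2$ is reached after 0.30 s. The comparison with Ref. [8], in the same trap, is as follows.

| | Ref. [8] | Tune-out point |
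|---|---|---|
| Ratio of indirect to direct coupling, in magnitude | 4.3 | 0 |
| Largest population of ${\rm A}_0+{\rm B}_0$ | $\approx4/29^2\approx5\times10^{-3}$ | $<2.1\times10^{-5}$ |
| Treatment of the motion | frozen | exact |

The cancellation needs no fine tuning. For $\delta=\delta_1+y\hbar\omega$ with small $y$, Eqs. (6) and (13) give

$$\frac{a_{\rm ex}-a_s}{a_s}\simeq-\frac{2\sqrt\pi\,a_m^2}{\ell\,a_s}\,y=-0.51\,y .\tag{22}$$

A 1% error in the trap frequency thus changes the measured $a_s$ by 0.5%. An error of $1a_B$ in the value of $a_+$ used in Eq. (15) changes it by 0.03%.

### B. Oscillating magnetic field

For Rb-Na, the static scheme still needs an SMF to cancel $\Delta/h\approx8.7$ kHz to well below 1 Hz. We avoid this by replacing both the SMF and the bias field with

$$\mathbf B(t)=B_1\cos(\Omega t)\,\mathbf e_z ,\tag{23}$$

where $\hbar\Omega\ll W$, so that the hyperfine states follow adiabatically. Equation (9) obeys $E_m(-B)=E_{-m}(B)$. Thus $\Delta(t)$ changes sign after half a period, while $\delta(t)$ is unchanged and has a nonzero mean $\bar\delta\simeq(q_{\rm A}+q_{\rm B})B_1^2/2$.

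The problem is therefore invariant under $|1\rangle\leftrightarrow|2\rangle$ combined with a half-period shift. This makes the two states resonant for any amplitude and any $g$-factors. In Ref. [14], by contrast, the drive frequency is matched to a static detuning.

Let $\theta(t)$ be the zero-mean primitive of $[\delta(t)-\bar\delta+\Delta(t)/2]/\hbar$, and write $e^{-i\theta}=\sum_nv_ne^{-in\Omega t}$. Appendix A shows that the coupling of the two states is

$$g_{\rm ac}=\mathcal E'(a_d)\sum_n(-1)^n|v_n|^2\Big[a_s+a_m^2f\big(\mathcal E(a_d)+\bar\delta+n\hbar\Omega\big)\Big].\tag{24}$$

This holds to first order in $a_s$ and $a_m^2$, and to all orders in $a_d$ and $a_z$.

Each sideband carries its own indirect coupling, but the zeros of $f$ are equally spaced. We therefore choose

$$\Omega=2\omega,\qquad \mathcal E(a_d)+\bar\delta=E_k^* .\tag{25}$$

Then *the indirect terms of all sidebands with $n\ge-k$ vanish simultaneously*.

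For the Rb-Na example with $k=1$, we have $\Omega=2\pi\times80$ kHz and $B_1=14.8$ G. With $\Delta/h=691B+1.23B^3$ (in Hz, with $B$ in G),

$$\theta\simeq0.240\sin2\Omega t+0.083\sin\Omega t .$$

The direct term is multiplied by $\sum_n(-1)^n|v_n|^2\simeq J_0(0.166)=0.993$. The remaining indirect term is dominated by $n=-2$, for which $|v_{-2}|^2=0.0139$ and $f(-3\hbar\omega/2)=1.89/\ell$. Their ratio is

$$\frac{0.0139\times1.89}{0.993}\,\frac{a_m^2}{\ell\,a_s}=3.8\times10^{-3}.\tag{26}$$

This is about a thousand times smaller than in Ref. [8], and no light shift is used. The remainder is canceled by raising $\bar\delta$ by about $0.0075\hbar\omega$, as follows from the slopes in Eq. (6). That adjustment does not depend on $a_m$ or $a_s$.

A stray static field along $z$ breaks the symmetry and gives a detuning of $h\times1.1$ kHz/G. It must therefore be well below 0.7 mG.

## V. General traps and larger atom numbers

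Two species usually have different trap frequencies, especially when one of them is lithium. The center of mass then does not separate, but tune-out points persist.

Consider any spin-independent trap with a discrete spectrum, and let $\Delta=0$. Let $E_+$ and $R_+(\mathbf X)$ be the energy and regular part of the normalized motional ground state for scattering length $a_+$, where $\mathbf X$ is the center-of-mass position. Let $E_n^z$ and $R_n^z(\mathbf X)$ be the same quantities for the levels with scattering length $a_z$. Appendix B shows that the indirect contribution to half the level splitting is

$$g'=u\,a_m^2\,G(E_++\delta)+O(a_m^4),\qquad \frac{dG}{dE}=-u\sum_n\frac{|\langle R^z_n|R_+\rangle|^2}{(E-E_n^z)^2}.\tag{27}$$

Hence $G$ falls monotonically from $+\infty$ to $-\infty$ between consecutive poles, and it has *exactly one zero in each such interval*. The zeros do not depend on $a_m$. At a zero that is not close to a pole, the remaining indirect coupling is of order $a_m^4/(\ell^3a_s)$ relative to the direct one. For the scales used above this parameter is $2\times10^{-7}$.

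There is an explicit formula for concentric harmonic traps with common axes and arbitrary frequencies $\omega_{ji}$ ($j={\rm A,B}$; $i=x,y,z$). With atomic masses $M_j$, define

$$\sigma_{ji}^2=\frac{\hbar}{2M_j\omega_{ji}},\qquad \rho_i(\tau)=\frac{\sigma_{{\rm A}i}^2e^{-\omega_{{\rm A}i}\tau}+\sigma_{{\rm B}i}^2e^{-\omega_{{\rm B}i}\tau}}{\sigma_{{\rm A}i}^2+\sigma_{{\rm B}i}^2},\qquad K(\tau)=\prod_i\big(1-\rho_i^2\big)^{-1/2}.$$

Let $n_0=\prod_i[2\pi(\sigma_{{\rm A}i}^2+\sigma_{{\rm B}i}^2)]^{-1/2}$ and $C=\lim_{\tau\to0}\tau^{3/2}K(\tau)$. To second order in all scattering lengths, and for $\delta<2\hbar\omega_{\min}$,

$$g'=(un_0a_m)^2\left\{\frac1\delta-\frac1\hbar\int_0^\infty d\tau\Big[e^{\delta\tau/\hbar}\big(K(\tau)-1\big)-C\tau^{-3/2}\Big]\right\}.\tag{28}$$

The first term is the frozen-motion result. The braces decrease strictly from $+\infty$ to $-\infty$ on $0<\delta<2\hbar\omega_{\min}$, so every such trap has exactly one tune-out point in this interval. For equal isotropic frequencies they reduce to $(\sqrt\pi/\hbar\omega)\,\Gamma(-\nu)/\Gamma(-\frac12-\nu)$, with $\nu=\delta/2\hbar\omega$. This vanishes at $\delta=\hbar\omega$, in agreement with Eq. (15). For the lithium mixtures, Eq. (11) fixes $\delta$, and the tune-out condition is met by adjusting the trap depth.

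The same zero works for $N$ atoms, to second order in the scattering lengths. Suppose that they all occupy the motional ground states with $m=\pm1$, that $N|a|\ll\ell$ for all scattering lengths $a$, and that no intermediate state is resonant. There are three kinds of second-order terms.

1. If the intermediate state has no $m=0$ atom, magnetization passes between the species only through a factor $a_s$.
2. If the first collision puts two atoms of the same species into $m=0$, the second must act on those two atoms. The magnetization of each species is unchanged.
3. If it puts one atom of each species into $m=0$, the second must again act on those two. The other atoms are spectators, and the amplitude is the two-body $g'$ of Eq. (28).

At the tune-out point, every term through second order that transfers magnetization between the species therefore contains $\gamma$.

## VI. Conclusions and discussions

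We have shown that the singlet-pairing process of a trapped pair can be isolated completely. At the points (15) the indirect coupling vanishes to all orders, the oscillation frequency gives $\gamma$ through Eq. (17), and the error is bounded at all times by Eq. (19). The resonance can be reached without an SMF, by a static field for Li-Rb and Li-Na and by an oscillating field for Rb-Na.

Equations (15)–(20) are exact for the zero-range model in a separable isotropic trap. The results for the oscillating field, general traps and more atoms are perturbative, to the orders stated. We have not treated the Thomas-Fermi condensates that were also studied in Ref. [8]. Removing the indirect coupling also slows the oscillation to its intrinsic rate, so coherence times of about a second are needed for Rb-Na.

Dipolar interactions, transverse stray fields and the dependence of $\hat a$ on energy and field are outside our model. If $\hat a$ has such a dependence, $R_0=0$ still removes channel $|0\rangle$ from the other two equations in Eq. (4). The experiment then measures the element $a_s$ at the working energy and field. For an effective range $r_e\sim100a_B$, the dimensional estimate $a_m^2r_e/\ell^2$ suggests that this differs from $\gamma/3$ at the percent level. A more precise conversion requires a coupled-channel calculation.

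## Appendix A: Derivation of Eq. (24)

Remove the common phase $\exp[-i\int(\varepsilon_0+\bar\delta)dt/\hbar]$, and write $\Psi_c=v_c(t)\tilde\Psi_c$ with

$$v_0=1,\qquad v_1=e^{-i\theta(t)},\qquad v_2=v_1(t+\pi/\Omega).$$

The Fourier coefficients are $v_{1,n}=v_n$ and $v_{2,n}=(-1)^nv_n$. The channel energies become constant, $\varepsilon_{1,2}=0$ and $\varepsilon_0=-\bar\delta$. The contact condition becomes $\xi_c=\sum_{c'}v_c^*a_{cc'}v_{c'}R_{c'}$.

A Floquet state [17] of quasienergy $E$ is

$$\tilde\Psi_c=\sum_n\xi_{c,n}\,\varphi_{E-\varepsilon_c+n\hbar\Omega}\,e^{-i(E+n\hbar\Omega)t/\hbar}.$$

Channel $|0\rangle$ can be eliminated exactly, as in Eq. (12):

$$R_{0,l}=a_mf_l\sum_{c=1,2}\sum_nv_{c,l-n}R_{c,n},\qquad f_l=f(E+\bar\delta+l\hbar\Omega).$$

For $c,c'\in\{1,2\}$ this leaves $\xi=(a_d+V)R$ and $R_{c,n}=w(E+n\hbar\Omega)\xi_{c,n}$, where

$$V_{cn,c'n'}=\sum_lv^*_{c,l-n}\big[a_s(1-\delta_{cc'})+a_m^2f_l\big]v_{c',l-n'}.\tag{A1}$$

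For $V=0$, the quasienergy $\mathcal E(a_d)$ belongs to the two states with $n=0$. To first order, the eigenvalues of the $n=n'=0$ block of $V$ add to $a_d$. The diagonal elements of this block are equal, because $|v_{1,l}|=|v_{2,l}|$. The quasienergies are therefore

$$\mathcal E(a_d)+\mathcal E'(a_d)\,(V_{10,10}\pm V_{10,20}),$$

and half their difference is Eq. (24).

The expansion requires that no other sideband be resonant. For $\Omega=2\omega$, the $n$th excited level is detuned from the $n$th sideband only by the difference of the interaction shifts. The contact density of the first excited level is $3/2$ times that of the ground state. In our example the smallest such detuning is thus about $0.02\hbar\omega=h\times0.8$ kHz, some 2000 times $g$. The zero-range dimer lies nearly 200 sidebands below, where the $v_n$ are negligible.

## Appendix B: Derivation of Eqs. (27) and (28)

In a general trap, $R$ and $\xi$ are functions of $\mathbf X$. Equations (7) and (14) still hold, with the products in Eq. (7) integrated over $\mathbf X$ (see, e.g., Ref. [18]).

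Given a function $\zeta(\mathbf X)$, let $\psi_E$ be the single-channel solution at energy $E$ with $\xi=a_zR+\zeta$. Define the operator $\hat f$ by $R=\hat f(E)\zeta$. Applying Eq. (7) to $\psi_E$ and $\psi_{\tilde E}$, and then to $\psi_E$ and the eigenstate $\psi_n^z$, gives

$$\frac{d}{dE}\langle\zeta|\hat f(E)|\zeta\rangle=-\frac{\|\psi_E\|^2}{u},\qquad \langle\psi^z_n|\psi_E\rangle=\frac{u\langle R_n^z|\zeta\rangle}{E-E_n^z}.\tag{B1}$$

Set $\zeta=R_+$ and $G=\langle R_+|\hat f|R_+\rangle$. Completeness of the $\psi_n^z$ then gives the second of Eqs. (27).

Now let $\psi$ be the $|+\rangle$ component of the exact symmetric eigenstate, with energy $E$ and regular part $R$. By Eq. (14), it obeys $\xi=[a_++2a_m^2\hat f(E+\delta)]R$. Applying Eq. (7) to $\psi$ and the ground state $\psi_+$ for scattering length $a_+$ gives

$$(E-E_+)\langle\psi_+|\psi\rangle=2ua_m^2\langle R_+|\hat f(E+\delta)|R\rangle .\tag{B2}$$

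Away from poles and degeneracies, $E=E_++O(a_m^2)$ and $\psi=\psi_++O(a_m^2)$. Since $g'=(E-E_+)/2$, this gives the first of Eqs. (27).

To lowest order we may set $a_z=a_+=0$ in $G$. Then $\hat f$ is $u$ times the regular part of the noninteracting Green's function at contact. For $\delta<0$, write the Green's function as an integral over imaginary time. This integral involves

$$\big\langle\delta^3(\mathbf r)\,e^{-(\hat H_0-E_0)\tau/\hbar}\,\delta^3(\mathbf r)\big\rangle=n_0^2K(\tau),\tag{B3}$$

where $\hat H_0$ is the noninteracting Hamiltonian, and the average is taken in its ground state of energy $E_0$. Equation (B3) holds because each component $r_i(\tau)$ is a Gaussian process with variance $\sigma_{{\rm A}i}^2+\sigma_{{\rm B}i}^2$ and correlation coefficient $\rho_i(\tau)$. Its left side is the joint probability density of $\mathbf r(0)=\mathbf r(\tau)=0$.

The $1/r$ singularity is the time integral of the free kernel $(\mu/2\pi\hbar\tau)^{3/2}e^{-\mu r^2/2\hbar\tau}$. Removing it amounts to subtracting $n_0(\mu/2\pi\hbar\tau)^{3/2}=n_0^2C\tau^{-3/2}$ from the integrand, so that

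$$G=-\frac{un_0^2}{\hbar}\int_0^\infty d\tau\big[e^{\delta\tau/\hbar}K(\tau)-C\tau^{-3/2}\big].\tag{B4}$$

Writing $K=1+(K-1)$ and integrating the first part gives Eq. (28). At large $\tau$, $K-1$ is positive and proportional to $e^{-2\omega_{\min}\tau}$. The remaining integral therefore continues analytically to all $\delta<2\hbar\omega_{\min}$, and it diverges at that endpoint.

## References

[1] D. M. Stamper-Kurn and M. Ueda, Rev. Mod. Phys. **85**, 1191 (2013).

[2] A. Widera *et al.*, Phys. Rev. Lett. **95**, 190405 (2005); New J. Phys. **8**, 152 (2006).

[3] X. Li *et al.*, Phys. Rev. Lett. **114**, 255301 (2015).

[4] L. Li, B. Zhu, B. Lu, S. Zhang, and D. Wang, Phys. Rev. A **101**, 053611 (2020).

[5] A. Mil *et al.*, Science **367**, 1128 (2020).

[6] F. Fang *et al.*, arXiv:2004.05663.

[7] Z. F. Xu, D. J. Wang, and L. You, Phys. Rev. A **86**, 013632 (2012).

[8] J. Jie, Y. Yu, D. Wang, and P. Zhang, Phys. Rev. A **103**, 053321 (2021); arXiv:2008.10071.

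[9] L. J. LeBlanc and J. H. Thywissen, Phys. Rev. A **75**, 053612 (2007).

[10] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[11] N. Bornemann, P. Hyllus, and L. Santos, arXiv:0803.0239.

[12] Y. Liu, F. Deng, H. Qiao, and W. Zhang, arXiv:2610.20096.

[13] L. Riegger *et al.*, Phys. Rev. Lett. **120**, 143601 (2018).

[14] J.-J. Chen, Z.-F. Xu, and L. You, Phys. Rev. A **98**, 023601 (2018).

[15] G. Breit and I. I. Rabi, Phys. Rev. **38**, 2082 (1931).

[16] E. Arimondo, M. Inguscio, and P. Violino, Rev. Mod. Phys. **49**, 31 (1977).

[17] J. H. Shirley, Phys. Rev. **138**, B979 (1965).

[18] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).
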